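\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sd{\mathbb{S}^d}
\newcommand\EE{\mathcal{E}_p^d}
\newcommand\LL{\mathcal{L}}
\newcommand\pole{\mathbf{e}}
\newcommand\IM{\operatorname{Im}}
\newcommand\RE{\operatorname{Re}}

\begin{document}

\title[Asymptotics of spherical Nikolskii constants]{A short proof of the asymptotics \\ of Nikolskii constants on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n,d,p,q)$ be the best constant in the $L^p$--$L^q$ inequality for polynomials of degree at most $n$ on $\Sd$, and let $\LL(d,p,q)$ be its counterpart for entire functions of spherical exponential type at most $1$ on $\RR^d$. Dai, Gorbachev and Tikhonov proved that
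\[
\liminf_{n\to\infty}\frac{C(n,d,p,q)}{n^{d(1/p-1/q)}}\ge \LL(d,p,q),\qquad 0<p<q\le\infty,
\]
and that for $q=\infty$ the limit exists and equality holds. We give a short elementary proof of their theorem in its full range. It rests on two explicit formulas, one turning a polynomial into an entire function and one going the other way. One further averaging step shows that the limit exists and equals $\LL(d,p,q)$ for finite $q$ as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. We write $\Sd$ for the unit sphere in $\RR^{d+1}$, $d\sigma$ for its surface measure, $\omega_d=\sigma(\Sd)$ for its area, and $\rho$ for the geodesic distance. Points of $\Sd$ are written $u=(u',u_{d+1})$ with $u'\in\RR^d$, and $\pole=(0,\dots,0,1)$ is the north pole. The symbol $\|\cdot\|_p$ stands for the quasi-norm of $L^p(\Sd)$ or of $L^p(\RR^d)$, according to the domain of the function.

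The restrictions to $\Sd$ of polynomials of total degree at most $n$ form the space $\Pi_n^d$. Its sharp \textit{Nikolskii constant} is
\[
C(n,d,p,q):=\sup_{0\ne P\in\Pi_n^d}\frac{\|P\|_q}{\|P\|_p},\qquad 0<p<q\le\infty.
\]
As in \cite{DGT}, an entire function $f$ on $\CC^d$ has \textit{spherical exponential type at most $\tau$} if $f(z)=O(e^{(\tau+\varepsilon)|\IM z|})$ for each $\varepsilon>0$. Let $\EE$ consist of the functions of type at most $1$ that lie in $L^p(\RR^d)$, and put
\[
\LL(d,p,q):=\sup_{0\ne f\in\EE}\frac{\|f\|_q}{\|f\|_p}.
\]
This number is finite by the classical Nikolskii inequality, although our arguments do not depend on that fact.

Levin and Lubinsky \cite{LL1,LL2} found the relation between the two constants for $d=1$. The following extension to every dimension is the main theorem of Dai, Gorbachev and Tikhonov \cite[Theorem~1.1]{DGT}. Our purpose is to give a simpler proof of it.

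\begin{thm}\label{thm-main}
\begin{enumerate}[\rm (i)]
\item If $0<p<\infty$, then
\[
\lim_{n\to\infty}\frac{C(n,d,p,\infty)}{n^{d/p}}=\LL(d,p,\infty).
\]
\item If $0<p<q\le\infty$, then
\[
\liminf_{n\to\infty}\frac{C(n,d,p,q)}{n^{d(1/p-1/q)}}\ge\LL(d,p,q).
\]
\end{enumerate}
\end{thm}

In \cite{DGT}, the lower estimate is derived from localized Gegenbauer kernels, their Bessel asymptotics and a maximal inequality. The upper estimate uses the well-separated spherical designs of Bondarenko, Radchenko and Viazovska \cite{BRV}, a covering theorem, Marcinkiewicz--Zygmund inequalities and a diagonal argument. Later proofs of (i) for $p\ge1$ pass to zonal polynomials and then treat a weighted problem in one variable; see Ganzburg \cite{Ga} and Gorbachev and Martyanov \cite{GM2}. Explicit two-sided bounds are given in \cite{GM2} and in Gorbachev's survey \cite{Go}. The passage to zonal polynomials by averaging requires $p\ge1$ and $q=\infty$, so it gives neither (i) for $p<1$ nor (ii) for $q<\infty$.

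The proof below needs none of these tools and treats all $p>0$ alike. Apart from calculus and basic integration theory, it uses only Cauchy's estimate and the Paley--Wiener--Schwartz theorem. For the lower estimate we replace $e^{ix\cdot\xi}$ in a Fourier integral by a power of the linear form $u_{d+1}+iu'\cdot\xi$ and integrate by parts. For the upper estimate we compose a polynomial with the exponential map of the sphere and multiply by a power of $\sin|x|/|x|$. This gives at once
\begin{equation}\label{explicit}
C(n,d,p,\infty)\le\Bigl(n+\Bigl\lceil\frac{d+1}{p}\Bigr\rceil\Bigr)^{d/p}\LL(d,p,\infty),\qquad 0<p<\infty.
\end{equation}

Averaging the second construction over the position of the pole turns (ii) into an equality.

\begin{thm}\label{thm-limit}
If $0<p<q<\infty$, then
\[
\lim_{n\to\infty}\frac{C(n,d,p,q)}{n^{d(1/p-1/q)}}=\LL(d,p,q).
\]
\end{thm}

For $d=1$ and complex scalars this is, up to normalization, the limit conjectured in \cite{LL2}. To our knowledge Theorem~\ref{thm-limit} is new; the survey \cite{Go} reports such formulas only for $q=\infty$. The evaluation of the constant for nonnegative functions in \cite[Theorem~1.2]{DGT} is an independent result, which we do not revisit.

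Several ingredients have earlier sources. Marzo and Pridhnani \cite{MP} showed, in their work on sampling, that a spherical polynomial composed with the exponential map is band-limited. We reprove this in Lemma~\ref{lem-type}. Multiplying by a power of the Fej\'er kernel and summing over periods is the one-variable method of Gorbachev and Martyanov \cite{GM1}, who obtained \eqref{explicit} for $d=1$ with the smaller shift $\lceil1/p\rceil$; see also \cite{GM2}. Our upper estimate combines these two ideas. Powers of linear forms are the classical spherical substitute for plane waves, as in Laplace's integral for Legendre polynomials and in Sherman's Fourier analysis on the sphere \cite{Sh}. The plan of the lower estimate, to approximate a given entire function by polynomials with controlled tails, is also that of \cite{DGT}. Huang \cite{Hu} carries out such a plan on convex bodies, with smooth Fourier data and products of Chebyshev polynomials, and also treats a spherical analogue of his results. Finally, averaging over the center of a cutoff is a standard device in transference theory \cite{CW}.

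Section~2 collects two lemmas on the exponential map. The lower and upper estimates in Theorem~\ref{thm-main} are proved in Sections~3 and~4, and Theorem~\ref{thm-limit} is proved in Section~5.

In what follows, $B(r)$ is the closed ball in $\RR^d$ with center $0$ and radius $r$, and $\gamma:=d(1/p-1/q)$. Functions on $\Sd$ and $\RR^d$ may be taken real-valued, as in \cite{DGT}, or complex-valued. The proofs cover both conventions.

\section{Preliminary lemmas}

For $x\in\RR^d$, set
\[
s(x):=\frac{\sin|x|}{|x|},\qquad \psi(x):=\bigl(s(x)\,x,\ \cos|x|\bigr)\in\Sd,
\]
with $s(0)=1$. Thus $\psi$ is the exponential map of the sphere at $\pole=\psi(0)$. We have $|s|\le1$ on $\RR^d$ and $s\ge0$ on $B(\pi)$. In polar coordinates about $\pole$, integration on the sphere reads
\begin{equation}\label{polar}
\int_{\Sd}\Phi\,d\sigma=\int_{B(\pi)}\Phi(\psi(x))\,s(x)^{d-1}\,dx .
\end{equation}
The upper estimates will use $\psi$ on all of $\RR^d$, where it winds around the sphere infinitely often.

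\begin{lem}[cf.\ \cite{MP}]\label{lem-type}
If $P\in\Pi_n^d$ and $m$ is a positive integer, then $s^m\cdot(P\circ\psi)$ extends to an entire function of spherical exponential type at most $n+m$.
\end{lem}

\begin{proof}
It suffices to show that $s$ and each coordinate of $\psi$ extend to entire functions that are $O(e^{|\IM z|})$. The power series of $\cos|x|$ defines the entire function $c(z)=\cos\zeta$, where $\zeta^2=z_1^2+\dots+z_d^2$. If $z=x+iy$, then
\[
2(\IM\zeta)^2=|\zeta^2|-\RE\zeta^2\le(|x|^2+|y|^2)-(|x|^2-|y|^2)=2|y|^2,
\]
so $|c(z)|\le e^{|y|}$. The other functions are $s(z)=\int_0^1c(tz)\,dt$, which obeys the same bound, and $z_js(z)=-\partial_jc(z)$, whose modulus is at most $e^{|y|+1}$ by Cauchy's estimate on a circle of radius $1$.
\end{proof}

\begin{lem}\label{lem-wrap}
For every continuous $\Phi\ge0$ on $\Sd$,
\[
\int_{\RR^d}\Phi(\psi(x))\,|s(x)|^{d+1}\,dx\le\int_{\Sd}\Phi\,d\sigma .
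\]
\end{lem}

\begin{proof}
The function
\[
M(t):=\frac12\,|\sin t|^{d-1}\int_{\mathbb{S}^{d-1}}\Phi(\eta\sin t,\cos t)\,d\eta
\]
is even and $2\pi$-periodic, and $\int_{-\pi}^{\pi}M(t)\,dt=\int_{\Sd}\Phi\,d\sigma$. (For $d=1$, $d\eta$ is counting measure on $\{\pm1\}$.) In polar coordinates, the left-hand side of the asserted inequality equals
\[
\int_{\RR}M(t)\,\frac{\sin^2t}{t^2}\,dt
=\int_{-\pi}^{\pi}M(t)\sum_{j\in\ZZ}\frac{\sin^2t}{(t+2\pi j)^2}\,dt
=\int_{-\pi}^{\pi}M(t)\cos^2\frac t2\,dt,
\]
since $\sum_{j\in\ZZ}(t+2\pi j)^{-2}=(2\sin\frac t2)^{-2}$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm-main}: Lower estimate}

Let $0<p<q\le\infty$ and $\Lambda:=\liminf_{n\to\infty}n^{-\gamma}C(n,d,p,q)$. We may assume that $\Lambda<\infty$. Part (ii) asserts that
\begin{equation}\label{lower}
\|f\|_q\le\Lambda\|f\|_p,\qquad f\in\EE.
\end{equation}

\smallbreak
\underline{Step 1.} It is enough to consider functions of the form
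\begin{equation}\label{smooth}
f(x)=\int_{\RR^d}g(\xi)e^{ix\cdot\xi}\,d\xi,\qquad g\in C^\infty(\RR^d),\quad \operatorname{supp}g\subset B(1).
\end{equation}

Indeed, fix a function $h$ of this form whose density $g$ is even and nonnegative with integral $1$. Then $h$ is real and $|h|\le h(0)=1$. For $f\in\EE$ and $0<\delta<1$, put
\[
f_\delta(x):=f((1-\delta)x)\,h(\delta x).
\]
By the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Ho}, a function of spherical exponential type at most $\tau$ has its distributional Fourier transform supported in $B(\tau)$. Hence the Fourier transform of $f_\delta$ is the convolution of a distribution supported in $B(1-\delta)$ with a smooth function supported in $B(\delta)$, and so $f_\delta$ has the form \eqref{smooth}. Moreover, $\|f_\delta\|_p\le(1-\delta)^{-d/p}\|f\|_p$, and $f_\delta\to f$ pointwise as $\delta\to0$. Thus $\|f\|_q\le\liminf_{\delta\to0}\|f_\delta\|_q$, by Fatou's lemma if $q<\infty$ and directly if $q=\infty$. So \eqref{lower} for the functions $f_\delta$ implies \eqref{lower} for $f$.

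\smallbreak
\underline{Step 2.} Let $f\ne0$ be as in \eqref{smooth}, and fix an integer $k>d/p$. For $n\ge2k$, define $P_n\in\Pi_n^d$ by
\begin{equation}\label{Pn}
P_n(u):=\Bigl(\frac{1+u_{d+1}}2\Bigr)^{k}\int_{B(1)}g(\xi)\,(u_{d+1}+iu'\cdot\xi)^{n-k}\,d\xi .
\end{equation}
If $f$ is real, then $g(-\xi)=\overline{g(\xi)}$ and $P_n$ is real. We claim that $F_n(x):=P_n(\psi(x/n))$ satisfies
\begin{equation}\label{claim}
F_n\to f\ \text{ pointwise},\qquad |F_n(x)|\le A(1+|x|)^{-k}\ \text{ for } |x|<n\pi,
\end{equation}
with $A$ independent of $n$ and $x$.

Write $\ell(\xi):=u_{d+1}+iu'\cdot\xi$, where $u=\psi(x/n)$. For fixed $x$ we have $\ell(\xi)=1+ix\cdot\xi/n+O(n^{-2})$ uniformly on $B(1)$. Hence $\ell(\xi)^{n-k}\to e^{ix\cdot\xi}$ uniformly on $B(1)$, while the factor in front of the integral tends to $1$. This gives the convergence.

For the bound, note that $|\ell|^2\le u_{d+1}^2+|u'|^2=1$ on $B(1)$, so $|F_n|\le\|g\|_1$. Next let $x=n\theta\eta$ with $0<\theta<\pi$ and $|\eta|=1$. Then $\ell(\xi)=\cos\theta+i(\eta\cdot\xi)\sin\theta$, and differentiation in $\xi$ in the direction $\eta$ gives
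\[
\partial_\eta^k(\ell^n)=\frac{n!}{(n-k)!}\,(i\sin\theta)^k\,\ell^{n-k},\qquad\text{where}\quad \frac{n!}{(n-k)!}\ge\Bigl(\frac n2\Bigr)^k.
\]
Integrating by parts $k$ times in \eqref{Pn}, and using $\frac{1+\cos\theta}{\sin\theta}=\cot\frac\theta2\le\frac2\theta$, we obtain
\[
|F_n(x)|\le\Bigl(\frac{1+\cos\theta}{n\sin\theta}\Bigr)^k\|\partial_\eta^kg\|_1\le\Bigl(\frac2{|x|}\Bigr)^k\|\partial_\eta^kg\|_1 .
\]
Since $\|\partial_\eta^kg\|_1$ is bounded uniformly in $\eta$, this proves \eqref{claim}.

\smallbreak
\underline{Step 3.} Let $p\le r<\infty$, so that $kr>d$. By \eqref{polar}, \eqref{claim} and dominated convergence,
\[
n^d\|P_n\|_r^r=\int_{B(n\pi)}|F_n(x)|^r\,s(x/n)^{d-1}\,dx\longrightarrow\|f\|_r^r .
\]
Also $\liminf_{n\to\infty}\|P_n\|_\infty\ge\|f\|_\infty$, by pointwise convergence. Therefore
\[
\Lambda\ge\liminf_{n\to\infty}\frac{n^{d/q}\|P_n\|_q}{n^{d/p}\|P_n\|_p}\ge\frac{\|f\|_q}{\|f\|_p},
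\]
and part (ii) is proved. \hfill$\Box$

\section{Proof of Theorem \ref{thm-main}: Upper estimate}

Let $P\in\Pi_n^d$, let $m\ge(d+1)/p$ be an integer, and set
\begin{equation}\label{f}
f(x):=s(x)^m\,P(\psi(x)),\qquad x\in\RR^d.
\end{equation}
Since $|s|^{mp}\le|s|^{d+1}$, Lemma~\ref{lem-wrap} gives $\|f\|_p\le\|P\|_p$. Together with Lemma~\ref{lem-type}, this shows that $f(\cdot/(n+m))\in\EE$. Rescaling, we get
\begin{equation}\label{scaled}
\|f\|_q\le(n+m)^{\gamma}\LL(d,p,q)\,\|f\|_p,\qquad p<q\le\infty.
\end{equation}
After a rotation we may assume that $|P|$ attains its maximum at $\pole$. Then
\[
\|P\|_\infty=|f(0)|\le(n+m)^{d/p}\LL(d,p,\infty)\,\|P\|_p .
\]
This proves \eqref{explicit}. Part (i) follows from \eqref{explicit} and the case $q=\infty$ of part (ii), so the proof of Theorem~\ref{thm-main} is complete. \hfill$\Box$

\section{Proof of Theorem \ref{thm-limit}}

Let $0<p<q<\infty$. In view of Theorem~\ref{thm-main}\,(ii), only an upper estimate is needed. Put $a:=(d+1)/p$, fix an integer $m>a$, and write $K:=(n+m)^\gamma\LL(d,p,q)$. For $u,v\in\Sd$ and $t>0$, let
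\[
w(u,v):=\frac{\sin\rho(u,v)}{\rho(u,v)},\qquad I(t):=\frac1{\omega_d}\int_{\Sd}w(u,v)^t\,d\sigma(v),
\]
with $w(u,u)=1$. By rotation invariance, $I(t)$ does not depend on $u$.

\smallbreak
\underline{Step 1.} We show that for all $P\in\Pi_n^d$ and $v\in\Sd$,
\begin{equation}\label{local}
\|P\,w(\cdot,v)^m\|_q\le K\,\|P\,w(\cdot,v)^{m-a}\|_p .
\end{equation}

We may assume that $v=\pole$. The distance $\theta=\rho(\psi(x),\pole)$ satisfies $\sin\theta=\bigl|\sin|x|\bigr|$ and $\theta\le|x|$, with $\theta=|x|$ on $B(\pi)$. Hence $|s(x)|\le w(\psi(x),\pole)$ on $\RR^d$, with equality on $B(\pi)$. Let $f$ be the function \eqref{f}. By \eqref{polar} and $0\le s\le1$ on $B(\pi)$,
\[
\|P\,w(\cdot,\pole)^m\|_q\le\|f\|_q .
\]
On the other hand, $|s|^{mp}=|s|^{(m-a)p}|s|^{d+1}$, so Lemma~\ref{lem-wrap} gives
\[
\|f\|_p\le\|P\,w(\cdot,\pole)^{m-a}\|_p .
\]
Now \eqref{local} follows from \eqref{scaled}.

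\smallbreak
\underline{Step 2.} Raise \eqref{local} to the power $q$ and average over $v$. Fubini's theorem on the left, and Minkowski's integral inequality with exponent $q/p>1$ on the right, yield
\begin{align*}
I(mq)\,\|P\|_q^q&\le\frac{K^q}{\omega_d}\int_{\Sd}\Bigl(\int_{\Sd}|P(u)|^pw(u,v)^{(m-a)p}\,d\sigma(u)\Bigr)^{q/p}d\sigma(v)\\
&\le K^q\,I((m-a)q)\,\|P\|_p^q .
\end{align*}
By H\"older's inequality, $I((m-a)q)\le I(mq)^{1-a/m}$. Thus
\[
C(n,d,p,q)\le(n+m)^\gamma\,I(mq)^{-a/(mq)}\,\LL(d,p,q),
\]
and, with $m$ fixed,
\[
\limsup_{n\to\infty}\frac{C(n,d,p,q)}{n^\gamma}\le I(mq)^{-a/(mq)}\,\LL(d,p,q).
\]
Finally, $I(t)^{1/t}$ is the $L^t$ norm of the continuous function $w(u,\cdot)$ with respect to normalized surface measure, so it tends to $\max w=1$ as $t\to\infty$. Letting $m\to\infty$ completes the proof. \hfill$\Box$

\end{document}
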